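# Equidistribution on the Berkovich line by counting zeros in discs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Favre and Rivera-Letelier on the equilibrium measure of a non-archimedean rational map. It covers the whole statement, in every characteristic: equidistribution of pullbacks, uniqueness, mixing, absence of classical atoms, and equality of the support with the Julia set. It uses no potential theory and no distortion estimate. The main tool is the Newton polygon count of the zeros of a polynomial in a disc.

## 1. Introduction

Let $K$ be an algebraically closed field, complete for a nontrivial non-archimedean absolute value. Its characteristic and residue characteristic are arbitrary. Let $\mathsf P$ be the Berkovich projective line over $K$, and let $R\in K(z)$ have degree $d\ge2$.

The points of $\mathbb P^1(K)\subset\mathsf P$ are called *classical*. The *exceptional set* $E$ consists of the classical points with finite backward orbit. The *Julia set* $J$ consists of the points all of whose neighbourhoods $O$ satisfy $\bigcup_{n\ge0}R^n(O)\supset\mathsf P\setminus E$.

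Measures are Radon, and convergence of measures is weak convergence. The pullback of measures, recalled in §3, satisfies $R^*\delta_x=\sum_{R(y)=x}\deg_R(y)\,\delta_y$.

**Theorem** (Favre and Rivera-Letelier [FR2, Théorème A]). *There is a probability measure $\mu$ on $\mathsf P$ with the following properties.*

- **(a)** *For a probability measure $\rho$ on $\mathsf P$, we have $d^{-n}(R^n)^*\rho\to\mu$ if and only if $\rho(E)=0$.*
- **(b)** *$\mu$ is the unique probability measure with $R^*\mu=d\cdot\mu$ and $\mu(E)=0$.*
- **(c)** *$\mu$ is invariant and mixing.*
- **(d)** *$\mu$ charges no classical point.*
- **(e)** *The support of $\mu$ is $J$.*

This is the main theorem of [FR2]. The further results of that paper, on periodic points, rates of mixing and entropy, are not treated here.

### Previous proofs

The complex analogue is due to Brolin [Br], Lyubich [Ly] and Freire–Lopes–Mañé [FLM]. The $p$-adic theorem was announced in [FR1]. The measure was also constructed by Baker–Rumely [BR1] and Chambert-Loir [CL].

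The proof in [FR2] uses the Laplacian on trees from [FJ] to reduce (a) to the convergence $d^{-n}h\circ R^n\to0$ for a possibly unbounded potential $h$. That convergence is proved by bounding the speed at which orbits approach $\mathbb P^1(K)$. The argument needs a distortion lemma and a separate treatment of Frobenius maps. Part (d) comes from Hölder continuity of the potential of $\mu$, and part (e) from Rivera-Letelier's Fatou–Julia theory.

Later accounts are those of Baker–Rumely [BR2, Theorem 10.36] and Jonsson [Jo, §5]. Jonsson's is the simplest I know that covers all characteristics. Both first develop the Laplacian and then prove convergence of potentials.

### What is new

We follow indicator functions of discs under the transfer operator $L$, which averages a function over preimages. For an open disc $U$ there is an exact formula
$$L^n\mathbf 1_U=\alpha_n+\beta_n\mathbf 1_{U_n},$$
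where $U_n$ is a disc and the sequences $\alpha_n,\beta_n$ are monotone. If $\beta_n\to0$, the right side converges to a constant. Otherwise $R^{-1}(U_{n+1})=U_n$ for all large $n$. Such a chain of discs is very constrained: up to taking complements, it is pairwise disjoint, or shrinks to exceptional points, or is periodic. For a given centre of $U$, the periodic case occurs for only countably many radii, so it can be ignored.

The case $n=1$ of the formula is known. It is due to Rivera-Letelier [RL, Lemme 2.1]; see also Faber [Fa, Proposition 3.10]. We prove it from scratch in one paragraph. Its iterates were used to compute $\mu$ by DeMarco–Faber [DF1, DF2] and Jacobs–Williams [JW], following DeMarco [De]. Those computations take the equidistribution theorem as an input. Studying equidistribution through $L$ goes back to Lyubich [Ly].

The new part is §4, which shows that the formula by itself implies the theorem. To my knowledge this is the first proof without potential theory. It also uses no metric on $\mathsf P$, no analysis of critical points and no Fatou–Julia theory, and it treats separable and inseparable maps alike. Its only inputs are the elementary facts in §2, the Stone–Weierstrass theorem and basic measure theory.

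## 2. Conventions and elementary facts

The facts in this section can be found in [BR2, Chapters 1–2 and Appendix A].

**The space.** $\mathsf P$ consists of $\infty$ and the multiplicative seminorms on $K[z]$ extending the absolute value of $K$. The functions $|z-a|:\mathsf P\to[0,\infty]$, for $a\in K$, separate points and generate the topology. This topology is compact, and the classical points are dense. For $t>0$, the point $\zeta_{a,t}$ is the norm $\sum c_i(z-a)^i\mapsto\max|c_i|t^i$.

**Lifts.** Let $\Omega$ be an algebraically closed valued extension of $K$. A point $w\in\Omega$ defines the seminorm $\pi(w):F\mapsto|F(w)|$, and we put $\pi(\infty)=\infty$. Every seminorm $x$ has such a *lift* $w$: take the class of $z$ in an algebraic closure of the fraction field of $K[z]/\ker x$. Rational maps act continuously on $\mathsf P$, with $R\circ\pi=\pi\circ R$.

**Discs.** The *affine discs* are the subsets
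$$D(a,r)=\{|z-a|<r\},\qquad \overline D(a,r)=\{|z-a|\le r\}\qquad(a\in K,\ r>0)$$
of $\mathsf P$. A *disc* is an affine disc or the complement of one. The *open discs* are the $D(a,r)$ and the complements of the $\overline D(a,r)$. They are exactly the Möbius images of the discs $D(0,r)$, and they generate the topology. Their complements are the *closed discs*. The ultrametric inequality gives two facts.

- **(D1)** Two affine discs are nested or disjoint. Hence any two discs are nested, or disjoint, or cover $\mathsf P$.
- **(D2)** Every classical point $a$ of an affine disc $V$ is a centre, and $\operatorname{rad}V=\sup_V|z-a|$. So if $W\subsetneq V$ are affine discs, both open or both closed, then $\operatorname{rad}W<\operatorname{rad}V$.

**Newton polygon.** Fix $r>0$. For a nonzero $F=\sum c_iz^i\in\Omega[z]$, put $\|F\|=\max|c_i|r^i$, and let $N(F)$ be the least index attaining this maximum. Then $F$ has exactly $N(F)$ zeros with $|z|<r$, counted with multiplicity.

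## 3. Counting preimages

For $w\in\mathbb P^1(\Omega)$, let $u_1,\dots,u_d\in\mathbb P^1(\Omega)$ be the solutions of $R(u)=w$, repeated according to multiplicity. Put $\nu_w=\sum_i\delta_{\pi(u_i)}$.

**Lemma 1.** *For every open disc $U$ there are an open disc $U'$ and integers $s\ge0$, $m\ge1$ with $s+m\le d$ such that, for all $\Omega$ and $w$,*
$$\nu_w(U)=s+m\,\mathbf 1_{U'}(\pi(w)).$$

*Proof.* We may compose $R$ on either side with Möbius maps over $K$. So assume $U=D(0,r)$, and write $R=F/G$ in lowest terms. Subtracting a constant multiple of $G$ from $F$, we make the coefficient of $z^{N(G)}$ in $F$ vanish. Then $N(F)\ne N(G)$. Exchanging $F$ and $G$ if necessary, we get $N(F)>N(G)$. Put
$$s=N(G),\qquad s+m=N(F),\qquad r'=\|F\|/\|G\|.$$
We have $\nu_\infty(U)=N(G)=s$, and $\nu_w(U)=N(F-wG)$ for finite $w$.

- If $|w|<r'$, then $\|wG\|<\|F\|$, so $N(F-wG)=s+m$.
- If $|w|\ge r'$, then all terms of $F$ have size at most $\|wG\|$, and those of index at most $s$ are strictly smaller. So $N(F-wG)=s$.

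Thus $U'=D(0,r')$ works. ∎

The next lemma contains the standard facts needed to define $R^*$. We prove it to keep the paper self-contained.

**Lemma 2.** *The measure $\nu_w$ depends only on $x=\pi(w)$; call it $\nu_x$. It depends continuously on $x$, and its support is $R^{-1}(x)$. In particular, $R:\mathsf P\to\mathsf P$ is onto.*

*Proof.* Surround the distinct atoms $y_i$ of $\nu_w$ by small disjoint neighbourhoods $W_i$, each a finite intersection of open discs. The complement of $W_i$ is a finite union of closed discs $B$ missing $y_i$. By (D1) we may take these discs pairwise disjoint.

Lemma 1, applied to $\mathsf P\setminus B$, gives $\nu_{w'}(B)\le\nu_w(B)$ whenever $\pi(w')$ is close enough to $x$. For such $w'$ we get $\nu_{w'}(W_i)\ge\nu_w(W_i)$ for all $i$. The right sides add up to $d$, so these are equalities. Since the $W_i$ are arbitrarily small, this proves both independence of the lift and continuity.

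Every atom of $\nu_x$ maps to $x$. Conversely, if $R(y)=x$, lift $y$ to $u$ and take $w=R(u)$. This shows that $y$ is an atom of $\nu_x$. ∎

For a bounded function $\varphi:\mathsf P\to\mathbb R$, define
$$L\varphi(x)=\frac1d\int\varphi\,d\nu_x .$$
The operator $L$ is positive, fixes constants and preserves $C(\mathsf P)$. Since multiplicities multiply under composition, $L^n$ is the operator attached to $R^n$. We have
$$L^n\big(\varphi\cdot(\psi\circ R^n)\big)=\psi\cdot L^n\varphi,\tag{1}$$
$$L^n\varphi(R^n(y))\ge d^{-n}\varphi(y)\quad\text{if }\varphi\ge0.\tag{2}$$

By definition, $d^{-1}R^*$ is the adjoint of $L$ on $C(\mathsf P)$, so that $R^*\delta_x=\nu_x$. This is the pullback used in [FR2]: both versions of $x\mapsto R^*\delta_x$ are continuous, and they agree on the dense set of classical points.

## 4. Convergence

Call a bounded function $\varphi$ *good* if $L^n\varphi$ converges pointwise on $\mathsf P\setminus E$ to a constant. We will show that every continuous function is good.

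Let $U_0$ be an open disc. Define $U_{n+1}=U_n'$ by Lemma 1, with corresponding integers $s_n,m_n$. By induction,
$$L^n\mathbf 1_{U_0}=\alpha_n+\beta_n\mathbf 1_{U_n},\qquad
\beta_n=\prod_{j<n}\frac{m_j}{d},\qquad
\alpha_n=\sum_{j<n}\beta_j\frac{s_j}{d}.\tag{3}$$
Both $\alpha_n$ and $\beta_n$ are monotone sequences of rational numbers in $[0,1]$, so they converge.

If $m_n<d$ infinitely often, then $\beta_n\to0$ and $\mathbf 1_{U_0}$ is good. Otherwise $m_n=d$ and $s_n=0$ for all large $n$, which means that
$$R^{-1}(U_{n+1})=U_n.\tag{4}$$
The next two lemmas handle this case. The first holds in any coordinate.

**Lemma 3.** *Let $g$ be an iterate of $R$, of degree $q$. Let $W\subset V$ and $W'\subset V'$ be affine discs with $g^{-1}(W')=W$ and $g^{-1}(V')=V$. Then*
$$\frac{\operatorname{rad}W'}{\operatorname{rad}V'}=\left(\frac{\operatorname{rad}W}{\operatorname{rad}V}\right)^{q}.$$

*Proof.* Pick a classical point $b\in W'$. The $q$ zeros $u_i$ of $g-b$ lie in $W$. Each finite pole $p$ lies outside $V$, so $|z-p|$ is constant on $V$. Hence, for some $c>0$,
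$$|g-b|=c\prod_{i=1}^q|z-u_i|\quad\text{on }V.$$
Let $X$ be $W$ or $V$, with radius $r$. Each factor $|z-u_i|$ is at most $r$ on $X$. For $t<r$, it is at least $t$ at the point $\zeta_{u_1,t}\in X$. So $\sup_X|g-b|=cr^q$.

Since $g$ is onto, $g(X)=X'$, and this supremum equals $\operatorname{rad}X'$. Divide the identity for $W$ by the identity for $V$. ∎

**Lemma 4.** *Let $(U_n)_{n\ge0}$ be open discs satisfying (4) for all $n$. Then either $U_k=U_0$ for some $k\ge1$, or $\mathbf 1_{U_n}$ converges pointwise on $\mathsf P\setminus E$ to a constant.*

*Proof.* The pair $(U_0,U_k)$ is the preimage of $(U_n,U_{n+k})$ under the surjection $R^n$. So any relation of equality, inclusion, disjointness or covering holds for one pair exactly when it holds for the other.

*Suppose no two of the discs are nested.* By (D1), each $U_k$ with $k\ge1$ either misses $U_0$ or covers $\mathsf P$ together with $U_0$. These cannot both occur, because $U_0\cap U_j=\varnothing$ and $U_0\cup U_k=\mathsf P$ imply $U_j\subset U_k$. So either the $U_n$ are pairwise disjoint, or their complements are. Accordingly $\mathbf 1_{U_n}\to0$ everywhere, or $\mathbf 1_{U_n}\to1$ everywhere.

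*Suppose two of the discs are nested.* Then $U_0$ and $U_k$ are nested for some $k\ge1$, and we may assume they are distinct. After replacing all the discs by their complements if necessary, we have $U_{n+k}\subsetneq U_n$ for all $n$.

Fix $0\le i<k$, put $g=R^k$ and $V_j=U_{i+jk}$, and choose a coordinate with $\infty\notin V_0$. By (D2) and Lemma 3, the radii $r_j$ of the $V_j$ satisfy
$$r_1/r_0<1,\qquad r_{j+2}/r_{j+1}=(r_{j+1}/r_j)^{d^k}.$$
Thus $r_j\to0$. The centres of the $V_j$ therefore converge to some $a\in K$, and $Z=\bigcap_jV_j$ is contained in $\{a\}$. By (4) we have $g^{-1}(Z)=Z$, so $Z\subset E$.

This holds for each $i$, so a point outside $E$ lies in only finitely many $U_n$. ∎

**Lemma 5.** *For each $a\in K$, the function $\mathbf 1_{D(a,r)}$ is good for all but countably many $r>0$.*

*Proof.* Suppose $\mathbf 1_{D(a,r)}$ is not good, and apply (3) with $U_0=D(a,r)$. Then (4) holds from some index $n$ on, and Lemma 4 gives $k\ge1$ with $U_{n+k}=U_n$. Thus $R^{-k}(U_n)=U_n$.

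If this happens for uncountably many radii, then two of them, $r<t$, have the same data $(n,k,\alpha_n,\beta_n)\in\mathbb N^2\times\mathbb Q^2$. Let $W$ and $V$ be their respective discs $U_n$. Subtracting the two formulas (3) gives
$$\beta_n(\mathbf 1_V-\mathbf 1_W)=L^n\mathbf 1_{D(a,t)\setminus D(a,r)}.$$
The right side is nonnegative, and by (2) it is not identically zero. So $W\subsetneq V$.

Choose a coordinate with $\infty\notin V$. By (D2), the ratio $\lambda=\operatorname{rad}W/\operatorname{rad}V$ lies in $(0,1)$. But Lemma 3, with $g=R^k$, $W'=W$ and $V'=V$, gives $\lambda=\lambda^{d^k}$. This is a contradiction. ∎

Some radii do have to be discarded. For $R=z^d$, the function $\mathbf 1_{D(0,1)}$ is fixed by $L$ and is not good.

**Proposition 6.** *Every continuous function on $\mathsf P$ is good.*

*Proof.* The good functions form a vector space. It is closed under uniform limits, because $L$ does not increase the sup norm. So it contains the uniform closure $\mathcal A$ of the span of $1$ and the good functions $\mathbf 1_{D(a,r)}$. By (D1), a product of two such indicators is zero or one of the two. Hence $\mathcal A$ is an algebra.

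Let $a\in K$ and $h\in C([0,\infty])$. By Lemma 5, $h$ is a uniform limit of right-continuous step functions that jump only at radii $r$ for which $\mathbf 1_{D(a,r)}$ is good. Hence $h(|z-a|)\in\mathcal A$. These continuous functions separate points, so the Stone–Weierstrass theorem gives $C(\mathsf P)\subset\mathcal A$. ∎

## 5. Proof of the Theorem

The limiting constant in Proposition 6 is a positive linear functional of $\varphi$ that sends $1$ to $1$. By the Riesz representation theorem, there is a probability measure $\mu$ such that
$$L^n\varphi(x)\longrightarrow\int\varphi\,d\mu\qquad(\varphi\in C(\mathsf P),\ x\notin E).\tag{5}$$
Applying (5) to $L\varphi$ gives
$$\int L\varphi\,d\mu=\int\varphi\,d\mu\qquad(\varphi\in C(\mathsf P)),\tag{6}$$
that is, $R^*\mu=d\cdot\mu$. Since $L(\varphi\circ R)=\varphi$, the measure $\mu$ is also invariant. Let $S$ be its support.

**The exceptional set is countable and misses $S$.** Let $e\in E$, and let $A=\bigcup_{n\ge0}R^{-n}(e)\subset E$. The subset $R^{-1}(A)$ of the finite set $A$ maps onto $A$. So $R^{-1}(A)=A$, and $R$ permutes $A$. Hence some iterate $g$ of $R$ satisfies $g^{-1}(e)=\{e\}$. In particular $E$ consists of classical periodic points, so it is countable.

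Move $e$ to $\infty$. Then $g$ is a polynomial of degree at least $2$, so $O=\{|z|>T\}$ satisfies $g(O)\subset O$ for large $T$. The non-exceptional point $x=\zeta_{0,T}$ lies outside $O$, and hence so do all its iterated preimages under $g$. By (5), $\int\varphi\,d\mu=0$ for every continuous $\varphi$ supported in $O$. Thus $e\notin S$.

**(a)** If $\rho(E)=0$, then (5) and dominated convergence give $\int L^n\varphi\,d\rho\to\int\varphi\,d\mu$ for every continuous $\varphi$. This says that $d^{-n}(R^n)^*\rho\to\mu$.

If $\rho(E)>0$, then $\rho(A)>0$ for one of the finite sets $A$ above. Choose a continuous $\varphi\ge\mathbf 1_A$ that vanishes on $S$. Since $L\mathbf 1_A=\mathbf 1_A$,
$$\int L^n\varphi\,d\rho\ge\rho(A)>0=\int\varphi\,d\mu$$
for all $n$. So convergence fails.

**(b)** We have shown that $\mu$ has both properties. Any probability measure $\rho$ with both satisfies $\rho=d^{-n}(R^n)^*\rho\to\mu$, by (a).

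**(c)** For continuous $\varphi$ and $\psi$, formulas (6), (1) and (5), together with $\mu(E)=0$, give
$$\int\varphi\cdot(\psi\circ R^n)\,d\mu=\int\psi\cdot L^n\varphi\,d\mu\longrightarrow\int\varphi\,d\mu\int\psi\,d\mu .$$
The convergence of the left side extends to $\varphi,\psi\in L^2(\mu)$, because $C(\mathsf P)$ is dense there and composition with $R$ is an isometry.

**(d)** Every atom $x$ of $\mu$ is periodic. Otherwise the sets $R^{-n}(x)$ would be pairwise disjoint and have the same positive mass.

Every preimage $y$ of an atom $x$ is an atom. Indeed, by (6) and (2), every continuous $\varphi\ge\mathbf 1_{\{y\}}$ has $\int\varphi\,d\mu\ge\mu\{x\}/d$. By regularity, $\mu\{y\}\ge\mu\{x\}/d$.

So all iterated preimages of an atom $x$ are periodic, and therefore lie in the finite cycle of $x$. A classical atom would thus be exceptional, contradicting $E\cap S=\varnothing$.

**(e)** Let $O$ be a neighbourhood of a point of $S$. Choose a continuous $\varphi\ge0$ supported in $O$ with $\int\varphi\,d\mu>0$. For $x\notin E$, (5) gives $L^n\varphi(x)>0$ for large $n$, so $x\in R^n(O)$. Hence $S\subset J$.

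Conversely, suppose $R(y)\in S$, and let $\varphi\ge0$ be continuous with $\varphi(y)>0$. By (2), the continuous function $L\varphi\ge0$ is positive at $R(y)$. So $\int\varphi\,d\mu>0$ by (6), and therefore $y\in S$. This shows that $R$ maps the open set $\mathsf P\setminus S$ into itself. Its forward images then miss the nonempty set $S\subset\mathsf P\setminus E$, so it contains no point of $J$. ∎

**Remark on the definition of $J$.** The definition in [FR2] tests only neighbourhoods contained in $\mathsf P\setminus E$, with exceptional points understood to lie outside $J$. This gives the same set.

The two wordings could differ only at a point of $\overline E\setminus E$, so assume $E$ is infinite. Put three exceptional points at $0,1,\infty$. Some iterate of $R$ is then $z^q$ with $z^q-1=(z-1)^q$. So $K$ has characteristic $p>0$ and $E\subset\mathbb P^1(\overline{\mathbb F}_p)$. The only accumulation point of this set is $\zeta_{0,1}$. That point is its own only preimage under $z^q$, so $\mu=\delta_{\zeta_{0,1}}$, and it belongs to $J$ under either wording.
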